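\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[centering,totalwidth=400pt,totalheight=620pt]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathbb A}
\newcommand{\CAT}{\mathbf{CAT}}
\newcommand{\DBL}{\mathbf{DBL}}
\newcommand{\Wk}{\mathbf{Wk}_\ell(\mathsf L,\mathsf R)}
\newcommand{\RAlg}{\mathsf R\text{-}\mathbb A\mathbf{lg}}
\newcommand{\Spl}[1]{\mathbb S\mathbf{plEpi}(#1)}
\newcommand{\Sq}[1]{\mathbb S\mathbf{q}(#1)}
\newcommand{\Sp}{\mathbf{Sp}(\mathbb A)}
\newcommand{\free}[1]{\mathcal C\langle #1\rangle}
\newcommand{\alg}[1]{\boldsymbol{#1}}
\newcommand{\e}{\boldsymbol{\epsilon}}
\newcommand{\awfs}{\textsc{awfs}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Rk}[Thm]{Remark}
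\numberwithin{equation}{section}

\begin{document}

\title{Categories of weak maps via normal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bourke and Garner proved that, for an algebraic weak factorisation system on
a category with an initial object, the Kleisli category of cofibrant
replacement is the universal category in which the right maps acquire
coherent sections. We give a short proof of this theorem. When the sections
are adjoined formally, every word reduces to the section of a counit
$QA\to A$ followed by an ordinary map $QA\to B$, and evaluating the word by
canonical lifting returns that map. The same method yields the description of
weak maps by spans.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the weak maps that arise from the \emph{algebraic weak
factorisation systems} (\awfs) of~\cite{GT,Garner09,Riehl}. In such a system,
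the two halves of a functorial factorisation carry a comonad $\mathsf L$ and
a monad $\mathsf R$, and the $\mathsf R$-algebras serve as the right maps.
When there is an initial object, factorising the maps $0\to A$ produces a
comonad $\mathsf Q$ whose counits $\epsilon_A\colon QA\to A$ underlie free
$\mathsf R$-algebras $\e_A$. A \emph{weak map} from $A$ to $B$ is then a map
$QA\to B$. Garner~\cite{Garner10} used this construction to define
homomorphisms of higher categories, and Bourke and Garner~\cite{BG2} showed
that it also accounts for the lax and pseudo morphisms of two-dimensional
monad theory and for homotopy-coherent morphisms of algebras over dg-monads.

The central result of~\cite{BG2}, its Theorem~10, is that the category of
weak maps is obtained by freely adjoining a section $\alg f^*$ to each
$\mathsf R$-algebra $\alg f$, compatibly with maps and composites of
algebras. The \awfs--comonad adjunction of that paper and both of its
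applications to monad theory are deduced from this. Our main result,
Theorem~\ref{thm:main}, has the same hypotheses and the same conclusion; what
is new is the proof.

The original argument, which is the only one known to us, fixes a functor $F$
and translates in both directions between coherent systems of sections and
coalgebra structures $F\to FQ$. Each direction rests on a lemma
of~\cite{BG1}, that the comultiplication of $\mathsf L$ is an algebra map
into a composite of $\mathsf R$-algebras. A theorem of Street~\cite{Street}
then turns coalgebras into functors on the Kleisli category, and cotensors
supply the $2$-cells.

We dispense with all of these steps. Having adjoined the sections formally,
we make two observations. The first is that canonical lifting against
$\alg f$ is Kleisli composition with a single weak map $\varphi_{\alg f}$.
Since algebras are composed by iterating their lifts, the $\varphi_{\alg f}$
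compose correctly by definition, and so formal words can be evaluated as weak
maps. The second is that a one-line calculation reduces any word to the form
$w\cdot\e_A^*$. This word evaluates to $w$, and so evaluation is bijective.
Nothing is needed about \awfs{} beyond the definitions that enter the
statement. In Theorem~\ref{thm:spans} we apply the same method to the span
description~\cite[Theorem~11]{BG2}.

Several ingredients are borrowed. The maps $\varphi_{\alg f}$ occur in the
original proof. The presentation by generators and relations is
in~\cite[\S3.3]{BG2}, where it comes after the theorem and is not used in
proving it. Moving formal sections to one end of a word is the idea behind
the calculus of fractions~\cite{GZ} and the categories of corners of
Weber~\cite{Weber} and \v St\v ep\'an~\cite{Stepan}; the latter cover weak
maps when the base category has pullbacks, which Theorem~\ref{thm:main} does
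not assume. Finally, separating normal forms by evaluating them in a model is
a standard device, familiar from~\cite{vdW}.

\section{Background on algebraic weak factorisation systems}

This section contains the definitions needed to state the theorem; they are
those of~\cite[\S2]{BG1} and~\cite[\S2]{BG2}. As in~\cite{BG2}, we write
$\CAT$ for the $2$-category of large categories, with no local smallness
imposed, and $\DBL$ for that of double categories (internal categories in
$\CAT$), double functors and horizontal transformations. Thus a $2$-cell of
$\DBL$ is a pair of natural transformations, one at the level of objects and
one at that of vertical arrows, compatible with domains, codomains,
identities and composition.

\subsection{Factorisations, algebras and fillers}

An \awfs{} $(\mathsf L,\mathsf R)$ on $\C$ factorises each $f\colon A\to B$
as
\[
A\xrightarrow{\ Lf\ }Ef\xrightarrow{\ Rf\ }B
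\]
and assigns, functorially, to each commuting square $(u,v)\colon f\to g$ a
map $E(u,v)\colon Ef\to Eg$ compatible with both factors. Moreover, $L$
underlies a comonad $\mathsf L$ on $\C^{\mathbf 2}$ with counit $(1,Rf)$ and
comultiplication $(1,\Delta_f)$; $R$ underlies a monad $\mathsf R$ with unit
$(Lf,1)$ and multiplication $(\mu_f,1)$; and the squares $(\Delta_f,\mu_f)$
form a distributive law $LR\Rightarrow RL$.

An $\mathsf R$-algebra structure on $f\colon A\to B$ is determined by a map
$p\colon Ef\to A$, which satisfies $f\cdot p=Rf$; we write
$\alg f=(f,p)\colon A\to B$. An algebra map $(f,p)\to(g,q)$ is a square
$(u,v)\colon f\to g$ with $u\cdot p=q\cdot E(u,v)$. Dually, an
$\mathsf L$-coalgebra is a pair $(h,s)$ with
$s\colon\operatorname{cod}h\to Eh$. A square $(u,v)\colon h\to f$ from a
coalgebra to an algebra has the \emph{canonical filler}
$p\cdot E(u,v)\cdot s$.

\subsection{Double categories of algebras and of split epimorphisms}
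\label{sec:double}

The double category $\RAlg$ has $\C$ as its category of objects and
horizontal arrows, algebras as vertical arrows, and algebra maps as squares.
The composite of $\alg f\colon A\to B$ and $\alg g\colon B\to C$ is
\emph{defined} to be the unique algebra $\alg g\cdot\alg f$ over $g\cdot f$
whose canonical fillers are computed in two stages: given $(u,v)\colon h\to
g\cdot f$, take the canonical filler $k$ of $(fu,v)$ against $\alg g$, and
then that of $(u,k)$ against $\alg f$. The vertical identities are
$\alg 1_B=(1_B,R1_B)$.

Let $\Sq\C$ denote the double category of commuting squares in $\C$. A double
category $\A$ is \emph{concrete} over $\C$ if it is equipped with a double
functor $\A\to\Sq\C$, written $\alg f\mapsto f$, which is the identity on
objects and horizontal arrows and faithful on squares. It is
\emph{right-connected} if $(f,1_B)\colon\alg f\to\alg 1_B$ is a square of
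$\A$ for every $\alg f\colon A\to B$. The double category $\RAlg$ has both
properties, the second because $f\cdot p=Rf=R1_B\cdot E(f,1_B)$.

For any category $\D$, the concrete double category $\Spl\D$ has as vertical
arrows the pairs $(e,s)$ of maps of $\D$ with $e\cdot s=1$, composed by
$(e',s')\cdot(e,s)=(e'e,ss')$. Its squares $(u,v)\colon(e,s)\to(e',s')$ are
the pairs with $e'u=ve$ and $us=s'v$. A double functor $\A\to\Spl\D$
\emph{lifts} $F\colon\C\to\D$ if it lies over $\Sq F\colon\Sq\C\to\Sq\D$.

\section{Categories of weak maps}

\subsection{Weak maps as Kleisli maps}

Suppose that $\C$ has an initial object, with unique maps
$!_A\colon0\to A$. Restricting $\mathsf L$ to these maps gives the
\emph{cofibrant replacement comonad} $\mathsf Q$, with
\[
QA=E(!_A),\qquad Qv=E(1_0,v),\qquad \epsilon_A=R(!_A),\qquad
\Delta_A=\Delta_{!_A}.
\]
The cofree $\mathsf L$-coalgebra on $!_A$ is $(!_{QA},\Delta_A)$, and the
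free $\mathsf R$-algebra on $!_A$ is
$\e_A=(\epsilon_A,\mu_{!_A})\colon QA\to A$.

The category $\Wk$ of \emph{left weak maps} is the Kleisli category of
$\mathsf Q$. Its arrows $A\rightsquigarrow B$ are the maps $w\colon QA\to B$,
its identities are the $\epsilon_A$, and its composition, which we write as
$\circ$, is $w'\circ w=w'\cdot Qw\cdot\Delta_A$. The cofree functor
$J\colon\C\to\Wk$ sends $v\colon A\to B$ to $v\cdot\epsilon_A$, so that
$Ju\circ w=u\cdot w$ and $w\circ Jv=w\cdot Qv$.

\subsection{Sections by generators and relations}

Let $\A$ be a right-connected concrete double category over $\C$. We first
spell out what a double functor $\A\to\Spl\D$ is.

\begin{Defn}
A \emph{splitting} of a functor $F\colon\C\to\D$ assigns to each vertical
arrow $\alg f\colon A\to B$ of $\A$ a map $\alg f^*\colon FB\to FA$, in such
a way that
\begin{align}
Ff\cdot\alg f^*&=1,\label{S1}\\
Fu\cdot\alg f^*&=\alg g^*\cdot Fv
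  &&\text{for each square $(u,v)\colon\alg f\to\alg g$,}\label{S2}\\
(\alg g\cdot\alg f)^*&=\alg f^*\cdot\alg g^*
  &&\text{for each composable pair.}\label{S3}
\end{align}
We write $\free\A$ for the category with the objects of $\C$ which is
generated by the maps of $\C$ and by symbols $\alg f^*\colon B\to A$, subject
to relations saying that the former constitute a functor
$I\colon\C\to\free\A$ and the latter a splitting of $I$. We omit $I$ when
writing words in the generators.
\end{Defn}

\begin{Lemma}\label{lem:pres}
There are isomorphisms $\CAT(\free\A,\D)\cong\DBL(\A,\Spl\D)$, $2$-natural in
$\D$, under which extensions of $F\colon\C\to\D$ along $I$ correspond to
liftings of $F$.
\end{Lemma}

\begin{proof}
A functor $\free\A\to\D$ is a functor $F\colon\C\to\D$ with a splitting, and
\eqref{S1}--\eqref{S3} say exactly that $\alg f\mapsto(Ff,\alg f^*)$ is a
lifting of $F$; identities are preserved by~\eqref{S1}. Moreover, every
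double functor $H\colon\A\to\Spl\D$ lifts its horizontal part $F$: if
$H\alg f=(e,s)$, then the square $(f,1)\colon\alg f\to\alg 1$ is sent to
$(Ff,1)\colon(e,s)\to(1,1)$, whence $e=Ff$. This gives the bijection on
objects. On either side, a morphism is a natural transformation
$\gamma\colon F\Rightarrow F'$ which commutes with the chosen sections,
$\gamma_A\cdot\alg f^*=\alg f^*\cdot\gamma_B$. On either side, functors and
natural transformations out of $\D$ act on these data by postcomposition,
which gives $2$-naturality.
\end{proof}

\subsection{The universal property of weak maps}

We can now prove our main result.

\begin{Thm}[{\cite[Theorem~10]{BG2}}]\label{thm:main}
For any \awfs{} $(\mathsf L,\mathsf R)$ on a category $\C$ with an initial
object, there are isomorphisms of categories
\[
\CAT(\Wk,\D)\cong\DBL(\RAlg,\Spl\D),
\]
$2$-natural in $\D$, under which extensions of a functor $F\colon\C\to\D$
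along $J\colon\C\to\Wk$ correspond to liftings of $F$.
\end{Thm}

\begin{proof}
By Lemma~\ref{lem:pres}, it is enough to find an isomorphism
$K\colon\free\RAlg\to\Wk$ with $KI=J$.

\smallskip
\emph{Evaluating words.} For an algebra $\alg f=(f,p)\colon A\to B$, let
$\varphi_{\alg f}=p\cdot E(!_A,1_B)\colon QB\to A$. Given $w\colon QX\to B$,
the square $(!_A,w)$ from the coalgebra $(!_{QX},\Delta_X)$ to $\alg f$ has
canonical filler
\begin{equation}\label{eq:lift}
p\cdot E(!_A,w)\cdot\Delta_X=\varphi_{\alg f}\cdot Qw\cdot\Delta_X
=\varphi_{\alg f}\circ w.
\end{equation}
In particular, $\varphi_{\alg f}$ is the canonical lift of the Kleisli
identity $\epsilon_B$. Hence
$Jf\circ\varphi_{\alg f}=f\cdot\varphi_{\alg f}=\epsilon_B$, and, by
\eqref{eq:lift} and the definition of composite algebras,
$\varphi_{\alg g\cdot\alg f}=\varphi_{\alg f}\circ\varphi_{\alg g}$. For an
algebra map $(u,v)\colon\alg f\to\alg g=(g,q)$ we have
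\[
Ju\circ\varphi_{\alg f}=u\cdot p\cdot E(!,1)=q\cdot E(!,v)
=\varphi_{\alg g}\cdot Qv=\varphi_{\alg g}\circ Jv.
\]
So the $\varphi_{\alg f}$ form a splitting of $J$, and there is an
identity-on-objects functor $K$ with $KI=J$ and
$K(\alg f^*)=\varphi_{\alg f}$. A unit law for $\mathsf R$ gives
$\varphi_{\e_A}=\mu_{!_A}\cdot E(L{!_A},1)=1_{QA}$, and therefore
\begin{equation}\label{eq:eval}
K(w\cdot\e_A^*)=Jw\circ\varphi_{\e_A}=w\qquad\text{for all }w\colon QA\to B.
\end{equation}

\smallskip
\emph{Reducing words.} We claim that every arrow of $\free\RAlg$ with domain
$A$ has the form $w\cdot\e_A^*$ for some map $w\colon QA\to B$ of $\C$. The
identity $1_A=\epsilon_A\cdot\e_A^*$ has this form, and postcomposition with
maps of $\C$ preserves it. It remains to postcompose with $\alg f^*$ for an
algebra $\alg f\colon X\to B$. As $\e_{QA}$ and $\e_A$ are free on maps out
of $0$, the squares $(!_X,w)$ and $(!_{QQA},1_A)$ induce algebra maps
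\[
(u,w)\colon\e_{QA}\to\alg f\qquad\text{and}\qquad
(d,1_A)\colon\e_A\to\e_A\cdot\e_{QA}.
\]
Applying \eqref{S2}, \eqref{S3} and \eqref{S2} in turn, we get
\begin{equation}\label{eq:reduce}
\alg f^*\cdot w\cdot\e_A^*
=u\cdot\e_{QA}^*\cdot\e_A^*
=u\cdot(\e_A\cdot\e_{QA})^*
=(u\cdot d)\cdot\e_A^*,
\end{equation}
which proves the claim.

\smallskip
The function $w\mapsto w\cdot\e_A^*$ from $\C(QA,B)$ to $\free\RAlg(A,B)$ is
thus surjective, and by~\eqref{eq:eval} it has $K$ as a left inverse. So $K$
is bijective on each hom-set, and is an isomorphism.
\end{proof}

\begin{Rk}
The proof uses only that the maps $u$ and $d$ exist. In particular, we never
needed to know that $(\Delta_A,1)\colon\e_A\to\e_A\cdot\e_{QA}$ is an algebra
map. This fact, found in~\cite[\S2]{Garner10} for cofibrantly generated
systems and in~\cite{BG1} in general, is the one on which both halves of the
proof in~\cite{BG2} depend. Here it is a consequence: applying $K$ to the
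equation $d\cdot\e_A^*=\e_{QA}^*\cdot\e_A^*$ gives
$d=1_{QQA}\circ1_{QA}=\Delta_A$. The distributive law enters our argument
only in that it is needed for the double category $\RAlg$ of the statement to
exist.
\end{Rk}

\subsection{Weak maps as spans}

We end by showing that the second main theorem of~\cite{BG2} follows the same
pattern, with pullbacks supplying the squares that freeness supplied
in~\eqref{eq:reduce}.

Let $\C$ have pullbacks, and let $\A$ be a right-connected concrete double
category over $\C$ which is \emph{pullback-stable}. This means that, for each
vertical arrow $\alg b$, each pullback square $(q,w)\colon c\to b$ underlies
a unique square $\alg c\to\alg b$ of $\A$, and that a commuting square
$(r,s)\colon a\to c$ is a square $\alg a\to\alg c$ whenever $(qr,ws)$ is a
square $\alg a\to\alg b$.

Write $\Sp$ for the category defined in~\cite[\S3.4]{BG2}. It has the objects
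of $\C$. An arrow $A\to B$ is a class $[\alg a,w]$ of spans, with
$\alg a\colon X\to A$ vertical and $w\colon X\to B$ in $\C$, under the
equivalence relation generated by $(\alg a,wr)\sim(\alg b,w)$ for squares
$(r,1)\colon\alg a\to\alg b$. Composition is given by
\begin{equation}\label{eq:spans}
[\alg b,w']\circ[\alg a,w]=[\alg a\cdot\alg c,\,w'q],
\end{equation}
where $(q,w)\colon\alg c\to\alg b$ lies over a pullback, and there is a
functor $J\colon\C\to\Sp$ with $Jv=[\alg 1,v]$.

\begin{Thm}[{\cite[Theorem~11]{BG2}}]\label{thm:spans}
Under these assumptions there are isomorphisms
$\CAT(\Sp,\D)\cong\DBL(\A,\Spl\D)$, $2$-natural in $\D$, under which
extensions of $F\colon\C\to\D$ along $J$ correspond to liftings of $F$.
\end{Thm}

\begin{proof}
We first check, as is done in~\cite{BG2}, that the arrows $[\alg a,1]$ form a
splitting of $J$. Formula~\eqref{eq:spans} gives~\eqref{S3}, and also
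$Jw\circ[\alg a,1]=[\alg a,w]$. Right-connectedness gives
$[\alg a,a]=[\alg 1,1]$, which is~\eqref{S1}. A square
$(u,v)\colon\alg a\to\alg b$ factors as a square
$(k,1)\colon\alg a\to\alg c$ followed by the pullback square
$(q,v)\colon\alg c\to\alg b$, so that
$[\alg b,1]\circ Jv=[\alg c,q]=[\alg a,u]$, which is~\eqref{S2}. We obtain an
identity-on-objects $K\colon\free\A\to\Sp$ with $KI=J$ and
$K(w\cdot\alg a^*)=[\alg a,w]$.

The assignment $[\alg a,w]\mapsto w\cdot\alg a^*$ is well defined
by~\eqref{S2}, and has $K$ as a left inverse. Its image contains the
identities and is closed under postcomposition with the generators, since in
the notation of~\eqref{eq:spans}
\[
\alg b^*\cdot w\cdot\alg a^*=q\cdot\alg c^*\cdot\alg a^*
=q\cdot(\alg a\cdot\alg c)^*.
\]
It is therefore surjective, so $K$ is an isomorphism and
Lemma~\ref{lem:pres} applies.
\end{proof}

\end{document}
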